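\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Dorronsoro's theorem on UR sets]{A short proof of Dorronsoro's theorem
on uniformly rectifiable sets}
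\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzam, Mourgoglou and Villa extended Dorronsoro's theorem to uniformly
rectifiable sets: a square function measuring the distance from $f$ to affine
maps is controlled in $L^p$ by the Haj\l{}asz gradient of $f$, and it controls
the tangential gradient. We give short proofs of both inequalities, in all
dimensions and for the full range of exponents. For the second one, the mean
value theorem and an integration by parts replace the stopping time and the
approximating Lipschitz graph. We also make explicit a condition at the largest
scale without which the second inequality is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Near almost every point, a Lipschitz function looks affine at small scales.
Rademacher's theorem says this much, but not how many scales are exceptional.
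Dorronsoro \cite{Dor} gave a precise answer. Record, at each scale, the distance
from $f\in W^{1,p}(\R^d)$ to the affine maps, and form the square function of
these numbers. Its $L^p$ norm is then comparable to that of $\nabla f$. Azzam,
Mourgoglou and Villa \cite{AMV} proved a theorem of this kind for functions on
uniformly rectifiable sets. Our aim is to give a short proof of their result.

Fix integers $1\le d\le n-1$. A closed set $E\subset\R^n$ is \emph{Ahlfors
$d$-regular} if $\sigma:=\Hd|_E$ satisfies $\sigma(B(x,r))\approx r^d$ for
$x\in E$ and $0<r<\diam E$. It is \emph{uniformly $d$-rectifiable} (UR) if,
moreover, a fixed proportion of each $E\cap B(x,r)$ lies in the image of a
$d$-dimensional ball of radius $r$ under a map with a fixed Lipschitz constant.
A function $g\ge0$ is a \emph{Haj\l{}asz upper gradient} of $f:E\to\R$ if
\begin{equation}\label{e:haj}
|f(x)-f(y)|\le|x-y|\,(g(x)+g(y))
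\end{equation}
for all $x,y$ outside a null set. The space $M^{1,p}(E)$ consists of the
$f\in L^p(E)$ having such a $g$ in $L^p(E)$. The square functions $\G^qf$ and
$\widetilde\G f$ are defined after the statements.

\begin{maintheorem}\label{t:A}
Let $E\subset\R^n$ be uniformly $d$-rectifiable, let $1<p<\infty$, and let
$1\le q\le\infty$ satisfy
\begin{equation}\label{e:range}
\frac1{\min\{p,2\}}-\frac1q<\frac1d .
\end{equation}
If $f\in M^{1,p}(E)$ and $g$ is a Haj\l{}asz upper gradient of $f$, then
\[
\|\G^qf\|_{L^p(E)}+\|\widetilde\G f\|_{L^p(E)}\lesssim\|g\|_{L^p(E)}.
\]
\end{maintheorem}

\noindent Condition \eqref{e:range} is exactly the \emph{Dorronsoro range} of
\cite{AMV}. It allows every $q\le\infty$ when $d=1$. When $d\ge2$, it reads
$q<\frac{pd}{d-p}$ for $p<2$ and $q<\frac{2d}{d-2}$ for $p\ge2$.

\begin{maintheorem}\label{t:B}
Let $E\subset\R^n$ be uniformly $d$-rectifiable, $1<p<\infty$ and
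$1\le q\le\infty$, and let $\G$ be either $\G^q$ or $\widetilde\G$. Let
$f:E\to\R$ be Lipschitz, with tangential gradient $\nabla_tf$. Then there is a
number $c_f\ge0$ such that
\begin{equation}\label{e:B0}
\big\|\,|\nabla_tf|-c_f\big\|_{L^p(E)}\lesssim\|\G f\|_{L^p(E)}.
\end{equation}
Moreover,
\begin{equation}\label{e:B}
\|\nabla_tf\|_{L^p(E)}\lesssim\|\G f\|_{L^p(E)}
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(i)] $E$ is unbounded, and at least one of $f$, $\nabla_tf$ is in $L^p(E)$.
\item[(ii)] $E$ is bounded and $\G=\widetilde\G$.
\item[(iii)] $E$ is bounded, lies in no $d$-plane, and $\G=\G^q$. Here the
constant carries a factor $1/\beta^q(B_E)$, where $B_E$ is the ball of the top
cube $E$.
\end{itemize}
\end{maintheorem}

For a ball $B$ of radius $r$ centered on $E$, an affine map $A:\R^n\to\R$ and a
$d$-plane $P$, put
\[
\Omega^q_f(B,A)=\frac1r\Big(\fint_B|f-A|^q\,d\sigma\Big)^{1/q},\qquad
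\beta^q(B,P)=\frac1r\Big(\fint_B\dist(y,P)^q\,d\sigma\Big)^{1/q},
\]
with essential suprema if $q=\infty$. The coefficients of Jones and of Tolsa are
\[
\beta^q(B)=\inf_P\beta^q(B,P),\qquad
\alpha(B)=\frac1{r^{d+1}}\inf_{c\ge0,\,L}\ \sup_\phi
\Big|\int\phi\,d\sigma-c\int_L\phi\,d\Hd\Big|,
\]
where $L$ runs over $d$-planes and $\phi$ over $1$-Lipschitz functions vanishing
outside $2B$. Following \cite{AMV}, set
\begin{align*}
\gamma^q_f(B)&=\inf_A\big\{\Omega^q_f(B,A)+|\nabla A|\,\beta^q(B)\big\},&
\G^qf(x)^2&=\sum_{Q\ni x}\gamma_f^q(B_Q)^2,\\
\widetilde\gamma_f(B)&=\inf_A\big\{\Omega^1_f(B,A)+|\nabla A|\,\alpha(B)\big\},&
\widetilde\G f(x)^2&=\sum_{Q\ni x}\widetilde\gamma_f(B_Q)^2 .
\end{align*}
The dyadic cubes $Q$ and their balls $B_Q$ are described in
Section~\ref{s:cubes}.

\subsection{Remarks on Theorems \ref{t:A} and \ref{t:B}}
In \cite{AMV}, inequality \eqref{e:B} is stated without conditions (i)--(iii).
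They cannot be omitted.

\smallskip\noindent\emph{Example.} If $E$ is a $d$-plane and $f$ is affine and
not constant on $E$, then $\G^qf=\widetilde\G f=0$, while the left side of
\eqref{e:B} is infinite. By (i), an infinite left side is the only way in which
\eqref{e:B} can fail on an unbounded set.

\smallskip\noindent\emph{Example.} Let
$E=\{(x,\delta|x|^2):x\in\R^d,\ |x|\le1\}$ with $0\le\delta\le1$, and let $f$ be
the first coordinate. Then $|\nabla_tf|\approx1$, whereas
$\gamma_f^q(B)\le\beta^q(B)\lesssim\delta r$ and so $\G^qf\lesssim\delta$. Thus
\eqref{e:B} fails for $\G^q$ on a flat disc, and the constant in (iii) has to
blow up as $E$ flattens.

\smallskip
The argument of \cite[Sections 10--11]{AMV} uses a condition of this kind
implicitly, when it takes the maximal cubes on which the approximating map has a
large gradient and passes to their parents. Inequality \eqref{e:B0} needs no
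condition.

\subsection{Remarks on the literature}
For Lipschitz functions on UR sets, the Carleson measure version of
Theorem~\ref{t:A} is due to David and Semmes \cite[Proposition III.4.2]{DS93};
see Merlo \cite{Mer} for its converse. We know of no proof of Theorems~\ref{t:A}
and~\ref{t:B} other than that of \cite{AMV}. A close relative is the description
of $L^p(\sigma)$ through $\alpha$ numbers by Azzam and D\k{a}browski \cite{AD},
whose lower bound comes from Littlewood--Paley theory. Hyde \cite{Hyde} has
proved a Dorronsoro theorem for $p=2$ on RCD spaces, by harmonic approximation
and heat flow; it too contains a term for the largest scale.

Several ideas below are borrowed. From \cite{AMV} we take the Lipschitz
truncation in Theorem~\ref{t:A}, and the choice of approximating affine maps with
gradient parallel to the best plane. The properties of these maps in
Corollary~\ref{c:maps} have counterparts there. Lemma~\ref{l:lip} is essentially
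the case $q=1$ of the proposition of David and Semmes. Lemma~\ref{l:improve}
adapts a standard Euclidean argument; compare \cite{Dor,See}. The use of $\alpha$
numbers to obtain almost orthogonality is due to Tolsa \cite{Tol}. Expanding a
convex function along the scales imitates It\^o's formula, and truncating where a
square function is large is a classical device \cite{BG,FS72}.

No result of \cite{AMV} is used. From the theory of UR sets we quote only the
Carleson estimates for $\alpha$ and $\beta^q$ (Theorem~\ref{t:UR}). They concern
the set alone, and are quoted in \cite{AMV} as well.

\subsection{Overview of the proof}
Each theorem follows from an estimate on a single cube which does not involve
$p$, together with the sharp function inequality of Fefferman and Stein.

For Theorem~\ref{t:A} we first take $q=1$. The error made in replacing $f$ by a
Lipschitz function is then summed by Fubini's theorem, with no Whitney
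decomposition or Sobolev--Poincar\'e inequality. Larger $q$ are reached by
telescoping.

The main simplification concerns Theorem~\ref{t:B}. Gluing the approximating
affine maps at scale $2^{-k}$ gives smooth functions $f_k$ on $\R^n$, and
$f_{k+1}-f_k$ is a sum of bumps $u_Q$. The vector fields $\nabla u_Q$ are not
almost orthogonal in $L^2(\sigma)$, because their normal components have no
cancellation on $E$. So we follow only the \emph{length} of $\nabla f_k$. To
first order, it changes by the derivative of $u_Q$ in the direction of
$\nabla f_k$, and this direction is nearly tangent. A tangential derivative has
integral zero on a plane, and hence has mean of relative size $\alpha(B_Q)$ on
$E$. That is enough for almost orthogonality. This argument replaces Sections
9--14 of \cite{AMV}.

\subsection{Structure of the paper}
Sections \ref{s:not}--\ref{s:coeff} collect notation and preliminaries; the
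facts needed about affine maps all come from Lemma~\ref{l:compare}.
Theorem~\ref{t:A} is proved in Part~\ref{p:A} and Theorem~\ref{t:B} in
Part~\ref{p:B}. The two parts are independent.

\section{Notation}\label{s:not}

From now on $E$ is uniformly $d$-rectifiable. Implicit constants depend only on
$n,d,p,q$ and the constants of $E$ and of its dyadic lattice, never on $f$. A
\emph{ball} $B$ is an open ball of $\R^n$ with center $x_B\in E$ and radius
$r_B\lesssim\diam E$. Integrals, averages and the norms $\|\cdot\|_p$ refer to
$\sigma$ unless stated otherwise. Planes are affine. We write $\Pi_P$ for the
orthogonal projection onto a plane $P$, $\pi_P$ for its linear part, and
$\pi_P^\perp=I-\pi_P$. We abbreviate $\Omega=\Omega_f^1$, $\beta=\beta^1$ and
$\gamma=\gamma^1_f$. Finally, $Mh(x)=\sup_{B\ni x}\fint_B|h|$.

\section{Preliminaries: dyadic lattices and maximal functions}\label{s:cubes}

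We fix a Christ--David lattice $\D=\bigcup_k\D_k$ on $E$; see
\cite[Chapter I.3]{DS93}. Each $\D_k$ is a Borel partition of $E$, and
$\D_{k+1}$ refines $\D_k$. A cube $Q\in\D_k$ has side length $\ell(Q)=2^{-k}$
and a center $x_Q\in Q$, and
\[
\sigma(Q)\approx\ell(Q)^d,\qquad Q\subset\tfrac12B_Q,\quad\text{where }
B_Q:=B(x_Q,\ell(Q)).
\]
If $E$ is bounded, the lattice starts from the single cube $E$. Cubes of
different generations count as different, and $Q\subset R$ includes the
requirement $\ell(Q)\le\ell(R)$. The balls of one generation have bounded
overlap, and $Q\subset R$ implies $B_Q\subset B_R$.

\begin{remark}
The normalization in \cite{AMV} is $\diam Q\le\ell(Q)$. Ours is obtained by
relabelling the generations, which dilates the balls by a fixed factor, and by
adding a top cube if needed. This only strengthens Theorem~\ref{t:A}. In
Theorem~\ref{t:B} it agrees with the usage of \cite[Section 11]{AMV}, where the
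square functions built on $B_Q$ and on its dilates are treated as comparable.
\end{remark}

We use two inequalities of Fefferman and Stein. The first is the vector-valued
maximal theorem (\cite{FS71}; see \cite{GLY} for doubling spaces): for
$1<u,v<\infty$,
\begin{equation}\label{e:vector}
\Big\|\Big(\sum_j(Mh_j)^v\Big)^{1/v}\Big\|_u\lesssim_{u,v}
\Big\|\Big(\sum_j|h_j|^v\Big)^{1/v}\Big\|_u .
\end{equation}
The second is the sharp function inequality \cite{FS72}. We recall the proof of
the local form that we need.

\begin{lemma}\label{l:sharp}
Let $1<p<\infty$, $R_0\in\D$, $h\in L^1(R_0)$ and $H\ge0$. Suppose that for each
cube $R\subset R_0$ there is a number $c_R$ with $\fint_R|h-c_R|\le\inf_RH$. Then
$\|h-c_{R_0}\|_{L^p(R_0)}\lesssim\|H\|_{L^p(R_0)}$.
\end{lemma}

\begin{proof}
We work inside $R_0$, assume $c_{R_0}=0$, and put
$h^*(x)=\sup_{R\ni x}\fint_R|h|$. Let $0<\eta<1$. If a maximal cube $R$ with
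$\fint_R|h|>\lambda$ meets $\{H\le\eta\lambda\}$, then $R\ne R_0$, and comparison
with its parent gives $|c_R|\le C\lambda$. The weak $(1,1)$ inequality for
$h-c_R$ yields $\sigma(R\cap\{h^*>(C+1)\lambda\})\le\eta\sigma(R)$. Hence
\[
\sigma\{h^*>(C+1)\lambda\}\le\eta\,\sigma\{h^*>\lambda\}+\sigma\{H>\eta\lambda\}.
\]
Take $\eta=\frac12(C+1)^{-p}$, integrate against $\lambda^{p-1}d\lambda$ over
$(0,N)$, absorb the first term on the right, and let $N\to\infty$.
\end{proof}

\section{Preliminaries: uniform rectifiability and affine approximation}
\label{s:coeff}

\subsection{Two known results}

\begin{theorem}[{\cite[(C3)]{DS91}, \cite[Theorem 1.2]{Tol}}]\label{t:UR}
Let $1\le q<\frac{2d}{d-2}$ if $d\ge2$, and $1\le q\le\infty$ if $d=1$. On a
uniformly $d$-rectifiable set, every cube $R$ satisfies
\[
\sum_{Q\subset R}\big(\beta^q(B_Q)^2+\alpha(B_Q)^2\big)\sigma(Q)
\lesssim\sigma(R).
\]
\end{theorem}

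The second result is Rademacher's theorem on rectifiable sets
\cite[Theorem 11.4]{Mag}. If $f$ is Lipschitz, then for almost every $x\in E$
there are a $d$-plane $P_x\ni x$ and a vector $\nabla_tf(x)$ parallel to it with
\begin{equation}\label{e:rad}
\dist(y,P_x)+|f(y)-f(x)-\nabla_tf(x)\cdot(y-x)|=o(|y-x|)
\end{equation}
as $y\to x$ in $E$. (The usual statement is that a Lipschitz extension of $f$ is
differentiable along the approximate tangent plane. By Ahlfors regularity this
plane is a true tangent, which gives \eqref{e:rad}.)

\subsection{The coefficients $\alpha$ and $\beta$}
Clearly $\beta\le\beta^q\le1$ and $\alpha\lesssim1$. If $E\cap B\subset B'$ and
$r_B\approx r_{B'}$, then
\begin{equation}\label{e:mono}
\Omega(B,A)\lesssim\Omega(B',A),\qquad\beta(B,P)\lesssim\beta(B',P),\qquad
\gamma(B)\lesssim\gamma(B').
\end{equation}
For each ball $B$ we fix a plane $P_B$ with $\beta(B,P_B)=\beta(B)$.

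\begin{lemma}\label{l:planes}
Let $B$ be a ball of radius $r$, $V$ a $(d-1)$-plane, $P$ and $L$ two
$d$-planes, $A$ an affine map, and $\tau$ a vector parallel to $P$. Then
\begin{gather}
\fint_B\dist(y,V)\gtrsim r,\label{e:nondeg}\\
|\pi_P\nabla A|\lesssim\frac1r\fint_B|A|+|\nabla A|\,\beta(B,P),\label{e:grad}\\
|\pi_L^\perp\tau|\lesssim|\tau|\,\big(\beta(B,P)+\beta(B,L)\big).\label{e:angle}
\end{gather}
\end{lemma}

\begin{proof}
The points of $B$ within $\eta r$ of $V$ are covered by $C\eta^{1-d}$ sets of
diameter $\eta r$. Their measure is at most $C\eta r^d\le\sigma(B)/2$ for small
$\eta$, and \eqref{e:nondeg} follows.

For \eqref{e:grad} we may assume $\pi_P\nabla A\ne0$. Then $V=P\cap\{A=0\}$ is a
$(d-1)$-plane, and $|\pi_P\nabla A|\dist(\Pi_Py,V)=|A(\Pi_Py)|$. Hence
\[
|\pi_P\nabla A|\dist(y,V)\le|A(y)|+2|\nabla A|\dist(y,P).
\]
Average over $B$ and use \eqref{e:nondeg}.

For \eqref{e:angle}, take a unit vector $\nu\perp L$ with
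$|\pi_L^\perp\tau|=\nu\cdot\tau=\pi_P\nu\cdot\tau$. Apply \eqref{e:grad} to the
affine map with gradient $\nu$ that vanishes on $L$; it satisfies
$|A|\le\dist(\cdot,L)$.
\end{proof}

\begin{lemma}[Integration by parts]\label{l:parts}
Let $B$ be a ball of radius $r$. Let $u\in C_c^\infty(B)$ satisfy
$|\nabla u|+r|\nabla^2u|\le1$, and let $\tau$ be parallel to $P_B$ with
$|\tau|\le1$. Then
\[
\beta(B)+\Big|\fint_B\tau\cdot\nabla u\Big|\lesssim\alpha(B).
\]
\end{lemma}

\begin{proof}
Fix $c$ and $L$, and denote by $\delta r^{d+1}$ the supremum in the definition of
$\alpha(B)$. We bound the left side by $C\delta$. Testing with
$\phi=\dist(\cdot,L\cup(\R^n\setminus2B))$ gives
\[
\int_B\min\{\dist(y,L),r\}\le\delta r^{d+1}.
\]
If $L$ misses $2B$, then $\delta\gtrsim1$ and we are done. Otherwise
$\dist(y,L)\le3r$ on $B$, so $\beta(B)\le\beta(B,L)\lesssim\delta$. By
\eqref{e:angle}, $|\pi_L^\perp\tau|\lesssim\delta$. The function
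$\pi_L\tau\cdot\nabla u$ is $r^{-1}$-Lipschitz, vanishes outside $B$, and has
integral zero over $L$. Therefore
$|\int\pi_L\tau\cdot\nabla u\,d\sigma|\le\delta r^d$.
\end{proof}

In particular,
\begin{equation}\label{e:G1}
\G^1f\le\G^qf\qquad\text{and}\qquad\G^1f\lesssim\widetilde\G f.
\end{equation}

\subsection{The approximating affine maps}
Let $f$ be locally integrable. The infimum defining $\gamma(B)$ is a distance to
a finite-dimensional subspace of $L^1(B)\times\R^n$, so it is attained by some
$A$. Set $A_B=A\circ\Pi_{P_B}$ and $a_B=\nabla A_B$. Since
$|A-A_B|\le|\nabla A|\dist(\cdot,P_B)$, we have
\begin{equation}\label{e:AB}
a_B\text{ is parallel to }P_B,\qquad\Omega(B,A_B)\le\gamma(B),\qquad
|a_B|\,\beta(B)\le\gamma(B).
\end{equation}

\begin{lemma}[Comparison]\label{l:compare}
If $A$ is affine and $\nabla A$ is parallel to a $d$-plane $P$, then
\[
|\nabla A-a_B|+\frac1{r_B}\sup_B|A-A_B|\lesssim
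\Omega(B,A)+|\nabla A|\,\beta(B,P).
\]
\end{lemma}

\begin{proof}
Call the right side $\delta$, and put $D=A-A_B$. As $\beta(B)\le\beta(B,P)$, we
have $\gamma(B)\le\delta$. So \eqref{e:AB} gives $\fint_B|D|\le2\delta r_B$ and
$|\nabla D|\beta(B)\le2\delta$. Now $|\pi_{P_B}\nabla D|\lesssim\delta$ by
\eqref{e:grad}, and
$|\pi_{P_B}^\perp\nabla D|=|\pi_{P_B}^\perp\nabla A|\lesssim\delta$ by
\eqref{e:angle}. Finally, $\sup_B|D|\le\fint_B|D|+2r_B|\nabla D|$.
\end{proof}

Write $A_Q=A_{B_Q}$ and $a_Q=a_{B_Q}$, and define
\[
\ve_Q=\gamma(3B_Q),\qquad
S(x)=\Big(\sum_{Q:\,x\in B_Q}\ve_Q^2\Big)^{1/2}\quad(x\in E).
\]
If $x\in E\cap B_Q$, then $E\cap3B_Q\subset B_T$, where $T$ is the cube of side
$8\ell(Q)$ containing $x$, or $T=E$ if there is no such cube. By \eqref{e:mono}
and bounded overlap,
\begin{equation}\label{e:S}
S\lesssim\G^1f\quad\text{on }E.
\end{equation}

\begin{corollary}\label{c:maps}\leavevmode
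\begin{itemize}
\item[(a)] If $Q\in\D_k$, $T\in\D_k\cup\D_{k+1}$ and
$B_T\cap B_Q\ne\varnothing$, then
\[
|a_T-a_Q|+\ell(Q)^{-1}\sup_{B_Q}|A_T-A_Q|\lesssim\ve_Q.
\]
\item[(b)] If $0\le\omega\lesssim1$, then
$|a_B|\,\omega\lesssim\inf_A\{\Omega(B,A)+|\nabla A|\,\omega\}$.
\item[(c)] For almost every $x$, $A_Q(x)\to f(x)$ as the cube $Q\ni x$ shrinks.
If $f$ is Lipschitz, then also $a_Q\to\nabla_tf(x)$.
\end{itemize}
\end{corollary}

\begin{proof}
Each part is Lemma~\ref{l:compare} with a suitable $A$. For (a), both balls lie
in $3B_Q$; compare $A_T$ and $A_Q$ with $A_{3B_Q}$, taking $P=P_{3B_Q}$ and using
\eqref{e:mono} and \eqref{e:AB}. For (b), comparison with the constant $A(x_B)$
gives $|a_B|\lesssim\Omega(B,A)+|\nabla A|$. For (c), compare with the constant
$f(x)$ at a Lebesgue point $x$, and then with the affine map and the plane in
\eqref{e:rad}.
\end{proof}

\part{Proof of Theorem \ref{t:A}. From the Haj\l{}asz gradient to the square
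function}\label{p:A}

\section{Proof of Theorem \ref{t:A} via a local estimate}

Let $f,g,p,q$ be as in Theorem~\ref{t:A}. Note that Theorem~\ref{t:UR} applies to
this $q$. To treat both square functions together, put
\[
\kappa_f(Q)=\inf_A\big\{\Omega_f^1(B_Q,A)
+|\nabla A|\,\big(\alpha(B_Q)+\beta^q(B_Q)\big)\big\}.
\]
Let $\K f(x)^2=\sum_{Q\ni x}\kappa_f(Q)^2$, and define $\K_Rf$ in the same way
using only the cubes $Q\subset R$. Then $\G^1f\le\K f$ and
$\widetilde\G f\le\K f$.

\begin{lemma}[Local estimate]\label{l:local}
For every cube $R$,
\[
\fint_R(\K_Rf)^{1/3}\lesssim\Big(\fint_{B_R}g\Big)^{1/3}.
\]
\end{lemma}

\begin{lemma}[Self-improvement]\label{l:improve}
$\|\G^qf\|_p\lesssim\|\K f\|_p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:A}]
Fix a cube $R_0$ and let $h=(\K_{R_0}f)^{1/3}$. On a cube $R\subset R_0$ we have
$h^6=c_R^6+(\K_Rf)^2$, where the constant $c_R\ge0$ collects the ancestors of
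$R$, and $c_{R_0}=0$. Hence $|h-c_R|\le(\K_Rf)^{1/3}$ on $R$. By
Lemma~\ref{l:local}, we may apply Lemma~\ref{l:sharp} with $H=C(Mg)^{1/3}$ and
exponent $3p$. This gives
\[
\int_{R_0}(\K_{R_0}f)^p\lesssim\int_{R_0}(Mg)^p .
\]
Sum over $R_0\in\D_k$ and let $k$ decrease. We obtain
$\|\K f\|_p\lesssim\|g\|_p$, and Lemma~\ref{l:improve} finishes the proof.
\end{proof}

\section{Proof of the local estimate}

We begin with Lipschitz functions, for which it is enough to look at the graph.

\begin{lemma}\label{l:lip}
If $f$ is $\Lambda$-Lipschitz, then
$\int_R(\K_Rf)^2\lesssim\Lambda^2\sigma(R)$ for every cube $R$.
\end{lemma}

\begin{proof}
We may assume that $f$ is $1$-Lipschitz on $\R^n$. The map
$y\mapsto\hat y=(y,f(y))$ is bi-Lipschitz, so the image of $E$ is UR in
$\R^{n+1}$. The images $\hat Q$ of the cubes, with side lengths $2\ell(Q)$, form
a dyadic lattice on it. Let $\hat\beta_Q$ be its $\beta^1$ number in
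$B_{\hat Q}$. By Theorem~\ref{t:UR} for $E$ and for its image, it suffices to
find, for each $Q$, an affine map $A$ with
\begin{equation}\label{e:goal}
|\nabla A|\lesssim1\qquad\text{and}\qquad\Omega(B_Q,A)\lesssim\hat\beta_Q .
\end{equation}
Let $r=\ell(Q)$. There is a $d$-plane $P\subset\R^{n+1}$ with
$\fint_{B_Q}\dist(\hat y,P)\lesssim\hat\beta_Qr$. Put $z=\Pi_P\hat x_Q$, and
write $e_{n+1}=w+\nu$ with $w$ parallel and $\nu$ orthogonal to $P$.

We claim that $\hat\beta_Q+|\nu|\gtrsim1$. This is clear if $w=0$. Otherwise, the
vectors parallel to $P$ and orthogonal to $w$ form a $(d-1)$-dimensional subspace
$W$ of $e_{n+1}^\perp=\R^n$. For $y\in B_Q$ we have $\Pi_P\hat y\in z+W+tw/|w|$
with $|t|\le2r$, and the component of $w/|w|$ in $\R^n$ has length $|\nu|$. So,
if $V$ is the projection of $z+W$ to $\R^n$,
\[
\dist(y,V)\le\dist(\hat y,P)+2r|\nu|.
\]
The claim follows from \eqref{e:nondeg}.

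If $\hat\beta_Q\gtrsim1$, the constant $A=f(x_Q)$ satisfies \eqref{e:goal}. If
$|\nu|\gtrsim1$, define $A$ by $t-A(y)=|\nu|^{-2}\,\nu\cdot((y,t)-z)$, which is
possible since $\nu\cdot e_{n+1}=|\nu|^2$. Then $|\nabla A|\le1/|\nu|$ and
$|f(y)-A(y)|\le\dist(\hat y,P)/|\nu|$, so \eqref{e:goal} holds again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:local}]
Set $g=\infty$ on the exceptional set of \eqref{e:haj}. Fix $m>\fint_{B_R}g$ and
$t\ge1$, and let $F=\{x\in R:g(x)\le tm\}$. Then
$\sigma(R\setminus F)\lesssim\sigma(R)/t$. We claim that
\begin{equation}\label{e:onF}
\int_F\K_Rf\lesssim tm\,\sigma(R).
\end{equation}
Assume $F\ne\varnothing$, and extend $f|_F$ to a $2tm$-Lipschitz function
$\bar f$. For $z\in F$ we have $|f(y)-\bar f(y)|\le(g(y)+3tm)|y-z|$, and so
\[
|f-\bar f|\le(g+3tm)\dist(\cdot,F)\quad\text{almost everywhere.}
\]
Also $\kappa_f(Q)\le\kappa_{\bar f}(Q)+\ell(Q)^{-1}\fint_{B_Q}|f-\bar f|$.
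Bounding the $\ell^2$ norm of the last terms by their sum, we get
\[
\int_F\K_Rf\le\int_R\K_R\bar f+\int_{B_R}(g(y)+3tm)
\sum_{\substack{Q\subset R,\ Q\cap F\ne\varnothing\\ y\in B_Q}}
\frac{\dist(y,F)}{\ell(Q)}\,d\sigma(y).
\]
The cubes in the sum have $\ell(Q)\ge\dist(y,F)/2$, and there are boundedly many
in each generation. So the sum is bounded, and \eqref{e:onF} follows from
Lemma~\ref{l:lip}.

By \eqref{e:onF} and Chebyshev's inequality,
$\sigma\{x\in R:\K_Rf>t^2m\}\lesssim\sigma(R)/t$ for all $t\ge1$. Taking
$t=s^{3/2}$, we find
$\fint_R(\K_Rf/m)^{1/3}\lesssim1+\int_1^\infty s^{-3/2}\,ds\lesssim1$.
\end{proof}

\section{Proof of the self-improvement lemma}

\begin{proof}[Proof of Lemma \ref{l:improve}]
By Corollary~\ref{c:maps}(b),
\begin{equation}\label{e:split}
\gamma_f^q(B_Q)\le\Omega_f^q(B_Q,A_Q)+|a_Q|\beta^q(B_Q)
\lesssim\Omega_f^q(B_Q,A_Q)+\kappa_f(Q).
\end{equation}
By \eqref{e:range}, there is an $s$ with $1\le s<\min\{p,2\}$, $s\le q$ and
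$\theta:=d(\frac1s-\frac1q)<1$. Put $h_j=\sum_{T\in\D_j}\ve_T\one_T$, and let
$Q\in\D_k$. We telescope along the cubes containing $y$, using
Corollary~\ref{c:maps}(a) and (c), to get
\[
|f(y)-A_Q(y)|\lesssim\ell(Q)\sum_{i\ge0}2^{-i}h_{k+i}(y)
\quad\text{for almost every }y\in E\cap B_Q.
\]
Let $T$ run over the cubes of $\D_{k+i}$ that meet $B_Q$; they lie in $2B_Q$.
Since $s\le q$, for $x\in Q$ we have
\[
\Big(\fint_{B_Q}h_{k+i}^q\Big)^{1/q}
\lesssim2^{-id/q}\|(\ve_T)\|_{\ell^q}
\le2^{-id/q}\|(\ve_T)\|_{\ell^s}
\lesssim2^{i\theta}M(h_{k+i}^s)(x)^{1/s},
\]
also when $q=\infty$. Thus
$\Omega_f^q(B_Q,A_Q)\lesssim\sum_{i\ge0}2^{-i(1-\theta)}M(h_{k+i}^s)(x)^{1/s}$.
By Minkowski's inequality,
\[
\Big(\sum_{Q\ni x}\Omega_f^q(B_Q,A_Q)^2\Big)^{1/2}
\lesssim\Big(\sum_jM(h_j^s)(x)^{2/s}\Big)^{1/2}.
\]
Apply \eqref{e:vector} with $u=p/s$ and $v=2/s$. As $\sum_jh_j^2\le S^2$, the
$L^p$ norm of the right side is $\lesssim\|S\|_p\lesssim\|\K f\|_p$, by
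\eqref{e:S}. Together with \eqref{e:split}, this proves the lemma.
\end{proof}

\part{Proof of Theorem \ref{t:B}. From the square function to the tangential
gradient}\label{p:B}

\section{Proof of Theorem \ref{t:B} via an oscillation estimate}

\begin{mainlemma}\label{l:main}
If $f$ is Lipschitz, then for every cube $R$,
\[
\int_R\big|\,|\nabla_tf|-|a_R|\,\big|\lesssim\int_{2B_R}S .
\]
\end{mainlemma}

\begin{proof}[Proof of Theorem \ref{t:B}]
By \eqref{e:G1} and \eqref{e:S} we have $S\lesssim\G f$, and we may assume
$\|S\|_p<\infty$. Main Lemma~\ref{l:main} and Lemma~\ref{l:sharp}, with
$H=CMS$, give
\begin{equation}\label{e:Bloc}
\big\|\,|\nabla_tf|-|a_R|\,\big\|_{L^p(R)}\lesssim\|S\|_p
\quad\text{for every cube }R.
\end{equation}
It remains to understand $a_R$ for the largest cubes.

\smallskip\noindent\emph{Case 1: $E$ is unbounded.} Since $\ve_Q\le S$ on $Q$, we
have $\ve_Q\lesssim\ell(Q)^{-d/p}\|S\|_p$. By Corollary~\ref{c:maps}(a), the
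vectors $a_Q$ converge along the ancestors of any cube $R$, and the limit
$a_\infty$ satisfies
\[
|a_R-a_\infty|\lesssim\sigma(R)^{-1/p}\|S\|_p .
\]
The limit does not depend on $R$, because sufficiently large ancestors of two
given cubes have intersecting balls. So we may replace $|a_R|$ by
$c_f:=|a_\infty|$ in \eqref{e:Bloc}. Every bounded subset of $E$ is covered by at
most $C$ cubes, and \eqref{e:B0} follows. If $\nabla_tf\in L^p$, then $c_f=0$
because $\sigma(E)=\infty$. If $f\in L^p$, then $c_f=0$ because
$|a_R|\lesssim\ell(R)^{-1}\fint_{B_R}|f|$, by Corollary~\ref{c:maps}(b). This
proves (i).

\smallskip\noindent\emph{Case 2: $E$ is bounded.} Now \eqref{e:B0} is
\eqref{e:Bloc} with $R=E$ and $c_f=|a_E|$. By Corollary~\ref{c:maps}(b),
\[
c_f\,\beta^q(B_E)\lesssim\inf_E\G^qf\qquad\text{and}\qquad
c_f\,\alpha(B_E)\lesssim\inf_E\widetilde\G f .
\]
This gives (iii), and also (ii) once we check that $\alpha(B_E)\gtrsim1$. Rescale
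so that $B_E=B(0,1)$, and test with $\phi_1=(1-|y|)_+$ and
$\phi_2=(\frac12-||y|-\frac32|)_+$. Then $\int\phi_1\,d\sigma\gtrsim1$ and
$\int\phi_2\,d\sigma=0$. On the other hand,
$\int_L\phi_1\,d\Hd\le C\int_L\phi_2\,d\Hd$ for every $d$-plane $L$, since a
plane that meets $B_E$ also meets the sphere $|y|=\frac32$. Hence
$\int(\phi_1-C\phi_2)\,d(\sigma-c\Hd|_L)\gtrsim1$ for all $c\ge0$ and all $L$.
\end{proof}

\section{Proof of Main Lemma \ref{l:main} via almost orthogonality}

The following estimate is proved in the last section.

\begin{lemma}\label{l:orth}
Let $\T$ be a finite family of cubes. For $Q\in\T$, let $\tau_Q$ be parallel to
$P_{B_Q}$ with $|\tau_Q|\le1$, and let $u_Q\in C_c^\infty(B_Q)$ satisfy
\begin{equation}\label{e:bump}
|\nabla u_Q|+\ell(Q)|\nabla^2u_Q|\lesssim\ve_Q .
\end{equation}
Then
\[
\Big\|\sum_{Q\in\T}\tau_Q\cdot\nabla u_Q\Big\|_2^2
\lesssim\sum_{Q\in\T}\ve_Q^2\,\sigma(Q).
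\]
\end{lemma}

\begin{proof}[Proof of Main Lemma \ref{l:main}]
\emph{Step 1: smooth approximations.} The balls $\frac12B_Q$, $Q\in\D_k$, cover
$E$. So there are $\phi_Q\in C_c^\infty(B_Q)$, with
$|\nabla^i\phi_Q|\lesssim\ell(Q)^{-i}$ for $0\le i\le2$, such that
$\sum_{Q\in\D_k}\phi_Q=1$ in a neighborhood of $E$. Define
\[
f_k=\sum_{Q\in\D_k}\phi_QA_Q,\qquad
u_Q=\phi_Q\sum_{T\in\D_{k+1}}\phi_T\,(A_T-A_Q)\quad(Q\in\D_k).
\]
Near $E$ we have $f_{k+1}-f_k=\sum_{Q\in\D_k}u_Q$, and also
$f_j-A_Q=\sum_{T\in\D_j}\phi_T(A_T-A_Q)$ for every $j$. By
Corollary~\ref{c:maps}(a) and the product rule, $u_Q$ satisfies \eqref{e:bump},
and
\begin{equation}\label{e:close}
|\nabla f_k-a_Q|+|\nabla f_{k+1}-a_Q|\lesssim\ve_Q
\quad\text{on }E\cap B_Q,\quad Q\in\D_k .
\end{equation}

\smallskip\noindent\emph{Step 2: the mean value theorem.} Fix $\lambda>0$ and let
\[
\Phi(a)=\sqrt{\lambda^2+|a|^2},\qquad a\in\R^n .
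\]
Then $0\le\Phi(a)-|a|\le\lambda$, and $\nabla\Phi$ is $\lambda^{-1}$-Lipschitz.
The point of this choice is that the vector
\[
\tau_Q:=\nabla\Phi(a_Q)=a_Q/\Phi(a_Q)
\]
is parallel to $P_{B_Q}$, by \eqref{e:AB}, and has length at most $1$. For
$x\in E$ there is a $\xi$ on the segment from $\nabla f_k(x)$ to
$\nabla f_{k+1}(x)$ such that
\[
\Phi(\nabla f_{k+1}(x))-\Phi(\nabla f_k(x))
=\sum_{Q\in\D_k}\nabla\Phi(\xi)\cdot\nabla u_Q(x).
\]
Only cubes with $x\in B_Q$ contribute. For these, \eqref{e:close} gives
$|\xi-a_Q|\lesssim\ve_Q$, so replacing $\nabla\Phi(\xi)$ by $\tau_Q$ costs at
most $C\ve_Q^2/\lambda$. Let $R\in\D_m$ and $N>m$. Summing over $k$, we obtain
\begin{equation}\label{e:ito}
\Big|\Phi(\nabla f_N)-\Phi(\nabla f_m)
-\sum_{k=m}^{N-1}\sum_{Q\in\D_k}\tau_Q\cdot\nabla u_Q\Big|
\lesssim\frac{S^2}\lambda\quad\text{on }E.
\end{equation}

\smallskip\noindent\emph{Step 3: the distribution function.} Let
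$F=\{x\in R:S(x)\le\lambda\}$. Let $\T$ be the finite family of cubes of
generations $m,\dots,N-1$ whose balls meet $F$. These cubes lie in $2B_R$. We
claim that
\begin{equation}\label{e:trunc}
\sum_{Q\in\T}\ve_Q^2\one_Q\le\min\{S,\lambda\}^2 .
\end{equation}
The bound by $S^2$ is clear. If $Q$ is the smallest cube of $\T$ containing a
given point, pick $x\in B_Q\cap F$. Then $x$ belongs to the balls of all
ancestors of $Q$, so the sum is at most $S(x)^2\le\lambda^2$.

Let $Q_N(x)$ be the cube of $\D_N$ containing $x$. For $x\in F$, \eqref{e:close}
shows that $\nabla f_N(x)$ and $\nabla f_m(x)$ are within $C\lambda$ of
$a_{Q_N(x)}$ and $a_R$, respectively. Hence \eqref{e:ito} gives
\[
\big|\,|a_{Q_N(x)}|-|a_R|\,\big|\le C_0\lambda
+\Big|\sum_{Q\in\T}\tau_Q\cdot\nabla u_Q(x)\Big|,\qquad x\in F.
\]
By Chebyshev's inequality, Lemma~\ref{l:orth} and \eqref{e:trunc},
\begin{align*}
\sigma\big\{x\in R:\big|\,|a_{Q_N(x)}|-|a_R|\,\big|>(C_0+1)\lambda\big\}
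&\lesssim\sigma(R\setminus F)+\lambda^{-2}\sum_{Q\in\T}\ve_Q^2\sigma(Q)\\
&\lesssim\lambda^{-2}\int_{2B_R}\min\{S,\lambda\}^2 .
\end{align*}
Let $N\to\infty$. By Corollary~\ref{c:maps}(c) and Fatou's lemma, the same bound
holds with $\nabla_tf(x)$ in place of $a_{Q_N(x)}$. Finally, integrate in
$\lambda$ and use
$\int_0^\infty\lambda^{-2}\min\{S,\lambda\}^2\,d\lambda=2S$.
\end{proof}

\section{Proof of the almost orthogonality estimate}

\begin{proof}[Proof of Lemma \ref{l:orth}]
All sums are over cubes of $\T$. Let $\psi_Q(y)=(1-|y-x_Q|/\ell(Q))_+$, so that
$\psi_Q\ge\frac12$ on $Q$. Choose the number $c_Q$ so that
\[
\tau_Q\cdot\nabla u_Q=b_Q+c_Q\psi_Q,\qquad\int b_Q\,d\sigma=0 .
\]
Lemma~\ref{l:parts} gives $|c_Q|\lesssim\alpha(B_Q)\ve_Q\lesssim\ve_Q$. Thus
$b_Q$ vanishes outside $B_Q$, is bounded by $C\ve_Q$, and is
$C\ve_Q/\ell(Q)$-Lipschitz.

We first sum the $b_Q$. If $\ell(T)=2^{-i}\ell(Q)$ with $i\ge0$, then
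\[
\Big|\int b_Qb_T\Big|=\Big|\int\big(b_Q-b_Q(x_T)\big)b_T\Big|
\lesssim2^{-i}(\ve_Q^2+\ve_T^2)\,\sigma(T),
\]
and the integral vanishes unless $B_Q$ meets $B_T$. Fix $i$. For a given $T$
there are boundedly many such $Q$. For a given $Q$, the cubes $T$ are disjoint
subsets of $3B_Q$. Summing over these pairs and then over $i$, we get
$\|\sum b_Q\|_2^2\lesssim\sum\ve_Q^2\sigma(Q)$.

For the other terms we use Carleson's embedding: if $H\ge0$, then
\[
\sum\alpha(B_Q)^2\sigma(Q)\inf_QH\lesssim\int H .
\]
(Apply Theorem~\ref{t:UR} to the maximal cubes of $\T$ contained in $\{H>t\}$,
and integrate in $t$.) Let $\|h\|_2=1$. The Cauchy--Schwarz inequality and the
embedding with $H=(Mh)^2$ give
\[
\Big|\int h\sum c_Q\psi_Q\Big|
\lesssim\sum\ve_Q\,\alpha(B_Q)\,\sigma(Q)\inf_QMh
\lesssim\Big(\sum\ve_Q^2\sigma(Q)\Big)^{1/2}.
\]
By duality, $\|\sum c_Q\psi_Q\|_2^2\lesssim\sum\ve_Q^2\sigma(Q)$. This proves the
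lemma, and with it Theorem~\ref{t:B}.
\end{proof}

\end{document}
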